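\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\co}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Extension to Genus Two]{Frobenius Manifolds That Do Not Extend to Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit an algebraic, quasi-homogeneous Frobenius manifold of dimension three which is not the genus-zero part of a cohomological field theory at any of its points. The obstruction lies in genus two. We also solve the extension problem at the general point of every Frobenius manifold whose tangent algebra there has local factors of dimension at most three.
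\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1994 Kontsevich and Manin \cite{KM} condensed the formal properties of Gromov--Witten classes into the notion of a cohomological field theory (CohFT). The genus-zero part of a CohFT amounts to a solution of the WDVV equations, that is, to the formal germ of a Frobenius manifold. The \emph{extension problem} asks which Frobenius manifolds arise in this way. At a semisimple point there is no obstruction. Dubrovin and Zhang \cite{DZ} solved Getzler's genus-one equation there, Givental \cite{Gi1} proposed potentials in all genera, and Lee \cite{Lee} verified the genus-two equations for them. These potentials are now known to come from a CohFT \cite{FSZ,Sh,Te}.

An extension can fail to exist at special points. For Coxeter groups which are not simply laced, for example, the genus-one potential is singular along a component of the caustic \cite{St}; see also \cite{LRZ}. Such a failure disappears after an arbitrarily small change of the base point. As far as we know, it has remained open whether \emph{every} Frobenius manifold comes from a CohFT at its general point. Our first theorem shows that the answer is no. (The terminology is fixed in the next section.)

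\begin{thm}\label{thm:main}
Let $M\subset\C^3$ be the domain $|4t_1t_2|<1$, and let
\begin{equation}\label{eq:example}
F=\frac12t_0^2t_2+\frac12t_0t_1^2+6\sum_{n\ge0}(-1)^n(2n+1)!\,\frac{t_1^{n+5}}{(n+5)!}\,\frac{t_2^n}{n!}.
\end{equation}
\begin{enumerate}
\item The function $F$ is algebraic and makes $M$ a Frobenius manifold with an Euler field of charge $4/3$. The function $\frac3{16}\log(1+4t_1t_2)$ solves Getzler's equation on $M$.
\item At no point does $M$ extend to genus two. The same holds for the product of $M$ with any Frobenius manifold.
\end{enumerate}
\end{thm}

Thus there are counterexamples in every dimension $\ge3$. The obstruction is a function $q$, defined in Section~\ref{sec:frame}, which is attached to a factor $\C[X]/(X^3)$ of the tangent algebra. If there are no larger factors, it is the only obstruction. Call a point of a Frobenius manifold \emph{general} if the number of local factors of the tangent algebra is constant near it. The general points form a dense open set.

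\begin{thm}\label{thm:class}
Let $F$ be the germ of a Frobenius manifold, of any dimension, at a general point where all local factors of the tangent algebra have dimension at most three. The following are equivalent.
\begin{enumerate}
\item $F$ extends to genus two.
\item $F$ extends to all genera.
\item The Givental orbit of $F$ contains a cubic potential.
\end{enumerate}
They hold if all the factors have dimension at most two. If the tangent algebra is $\C[X]/(X^3)$, they hold if and only if $q$ vanishes identically.
\end{thm}

In particular, three is the smallest dimension of a counterexample, and the theorem identifies all counterexamples of that dimension.

Let us explain why an obstruction is hard to see. The potential \eqref{eq:example} is a limit of potentials which are semisimple at the origin (Remark~\ref{rem:limit}). It therefore satisfies every polynomial identity which holds among the genus-zero correlators of all CohFTs. Nor can we compute the higher-genus potentials and look for poles, as one does near a caustic. Getzler's equation on $M$ leaves two arbitrary functions of one variable in the genus-one potential, and the genus-two correlators are unknown as well.

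The way around this is to use only those equations from which the unknown correlators drop out. Because the multiplication is nilpotent, certain components of the Belorousski--Pandharipande relation contain no genus-two correlator. One of them is $q$ times a perfect square, and it determines one of the two arbitrary functions. In a second component the remaining function cancels, and what is left is $-\frac{153}{80}q^2$.

We claim no novelty for the genus-zero solutions themselves. Frobenius manifolds with tangent algebra $\C[X]/(X^n)$ were studied by David and Hertling \cite{DH} and, with explicit formulas in low dimension, by Lorenzoni and Perletti \cite{LP}.

\section{Background and Notation}

We collect here the definitions and the three known results that we use. Throughout, $H$ is a finite-dimensional, purely even complex vector space with a non-degenerate symmetric pairing $(\,,)$. We write $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ for dual bases and sum over repeated Greek indices. Let $\OO=\C[[t]]$ be the ring of formal functions of $t\in H$, let $T=H\otimes\OO$ be the module of vector fields, and let $\nabla$ be its trivial connection.

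\begin{df}
A \emph{Frobenius germ} is a series $F\in\OO$, taken modulo terms of degree at most two, such that the product on $T$ defined by $(vw,w')=\nabla^3F(v,w,w')$ is associative and has a constant unit $e\in H$. No Euler field is required. A complex Frobenius manifold defines a Frobenius germ at each of its points, by Taylor expansion in flat coordinates.
\end{df}

A \emph{CohFT} with unit on $H$ is a collection of $S_n$-equivariant maps $\Omega_{g,n}\colon H^{\otimes n}\to H^*(\MM_{g,n})$, for $2g-2+n>0$, with the following properties. Pulling back under a gluing map inserts $\phi^\alpha\otimes\phi_\alpha$ at the node, pulling back under a forgetful map inserts $e$, and $\Omega_{0,3}(v,w,e)=(v,w)$; see \cite{KM,PPZ}. The series
\[
F=\sum_{n\ge3}\frac1{n!}\int_{\MM_{0,n}}\Omega_{0,n}(t,\dots,t),\qquad
G=\sum_{n\ge1}\frac1{n!}\int_{\MM_{1,n}}\Omega_{1,n}(t,\dots,t)
\]
are its potentials in genus zero and one, and $F$ is a Frobenius germ.

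\begin{df}
A Frobenius germ \emph{extends to all genera} if it is the genus-zero potential of a CohFT. It \emph{extends to genus two} if it is the genus-zero potential of a collection $\{\Omega_{g,n}\}_{g\le2}$ satisfying the same axioms.
\end{df}

Let $\pi\colon\MM_{g,n+m}\to\MM_{g,n}$ forget the last $m$ points. We use the correlators
\[
\co{\tau_{k_1}v_1,\dots,\tau_{k_n}v_n}_g=\sum_{m\ge0}\frac1{m!}\int_{\MM_{g,n}}\pi_*\Omega_{g,n+m}(v_1,\dots,v_n,t,\dots,t)\prod_{i=1}^n\psi_i^{k_i},
\]
extended $\OO$-linearly to $v_i\in T$, and we omit $\tau_0$. Thus $\co{v_1,\dots,v_n}_0$ and $\co{v_1,\dots,v_n}_1$ are the values of the tensors $\nabla^nF$ and $\nabla^nG$. A correlator $\co{e,v_2,\dots,v_n}_0$ vanishes for $n\ge4$.

\begin{thm}[Getzler \cite{Ge}; see also \cite{DZ}]
For every $v\in T$,
\begin{multline}\label{eq:getzler}
3\co{v^2,v^2}_1-4\co{v^3,v}_1-\co{v^2,v,v,\phi^\alpha}_0\co{\phi_\alpha}_1+2\co{v,v,v,\phi^\alpha}_0\co{v\phi_\alpha}_1\\
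+\tfrac16\co{v,v,v,\phi^\alpha}_0\co{\phi_\alpha,v,\phi^\beta,\phi_\beta}_0
+\tfrac1{24}\co{v,v,v,v,\phi^\alpha\phi_\alpha}_0\\
-\tfrac14\co{v,v,\phi^\alpha,\phi^\beta}_0\co{\phi_\alpha,\phi_\beta,v,v}_0=0.
\end{multline}
\end{thm}

\begin{thm}[Belorousski--Pandharipande \cite{BP}; in this form, Liu \cite{Liu}]
For every $v\in T$,
\begin{equation}\label{eq:BP}
2\co{v^3}_2-2\co{v,v,v,\phi^\alpha}_0\co{\tau_1\phi_\alpha}_2+3\co{v,\tau_1(v^2)}_2-3\co{\tau_1v,v^2}_2=\sum_{i=1}^{16}B_i,
\end{equation}
where
{\small
\begin{align*}
B_1&=\tfrac15\co{v,v,v,\phi^\alpha,\phi^\beta}_0\co{\phi_\alpha}_1\co{\phi_\beta}_1,&
B_2&=-\tfrac65\co{v,v,v,\phi^\alpha}_0\co{\phi_\alpha,\phi^\beta}_1\co{\phi_\beta}_1,\\
B_3&=-\tfrac65\co{v,v,\phi^\alpha,\phi^\beta}_0\co{\phi_\alpha}_1\co{\phi_\beta,v}_1,&
B_4&=\tfrac{12}5\co{v\phi^\alpha}_1\co{\phi_\alpha,v,v}_1,\\
B_5&=-\tfrac{18}5\co{v\phi^\alpha,v}_1\co{\phi_\alpha,v}_1,&
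B_6&=\tfrac95\co{v^2,\phi^\alpha}_1\co{\phi_\alpha,v}_1,\\
B_7&=-\tfrac65\co{v^2,v,\phi^\alpha}_1\co{\phi_\alpha}_1,&
B_8&=\tfrac1{120}\co{v,v,v,\phi^\alpha,\phi_\alpha,\phi^\beta}_0\co{\phi_\beta}_1,\\
B_9&=-\tfrac3{40}\co{v,v,\phi^\alpha,\phi_\alpha,\phi^\beta}_0\co{\phi_\beta,v}_1,&
B_{10}&=\tfrac3{40}\co{v,\phi^\alpha,\phi_\alpha,\phi^\beta}_0\co{\phi_\beta,v,v}_1,\\
B_{11}&=-\tfrac1{120}\co{\phi^\alpha\phi_\alpha,v,v,v}_1,&
B_{12}&=\tfrac1{10}\co{v,v,v,\phi^\alpha,\phi^\beta}_0\co{\phi_\alpha,\phi_\beta}_1,\\
B_{13}&=-\tfrac3{10}\co{v,v,\phi^\alpha,\phi^\beta}_0\co{\phi_\alpha,\phi_\beta,v}_1,&
B_{14}&=\tfrac1{10}\co{v\phi^\alpha,\phi_\alpha,v,v}_1,\\
B_{15}&=-\tfrac1{20}\co{v,v,v,\phi^\alpha}_0\co{\phi_\alpha,\phi^\beta,\phi_\beta}_1,&
B_{16}&=-\tfrac1{20}\co{v^2,v,\phi^\alpha,\phi_\alpha}_1.
\end{align*}}
\end{thm}

These equations come from relations in the cohomology of $\MM_{1,4}$ and $\MM_{2,3}$, so they hold for any extension to genus two.

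The third result is needed only for Theorem~\ref{thm:class}. For a matrix series $A(z)$ put $A^\dagger(z)=A^*(-z)$, where $*$ denotes the adjoint. We call $A$ \emph{unitary} if $A^\dagger A=1$, and \emph{regular} if it has no negative powers of $z$. Let $C$ be the $\End(H)$-valued one-form for which $C_v$ is multiplication by $v$. The \emph{fundamental solution} of a Frobenius germ is the unique $S\in1+z^{-1}\End(H)[z^{-1}][[t]]$ with
\[
z\,dS=CS,\qquad S|_{t=0}=1.
\]
It is unitary.

\begin{thm}[\cite{Gi2,Sh,Te}; see also \cite{PPZ}]\label{thm:givental}
The Givental group of unitary series $R\in1+z\End(H)[[z]]$ acts on CohFTs with unit and, compatibly, on Frobenius germs. The fundamental solution $\widetilde S$ of $R.F$ is given by the Birkhoff factorization
\begin{equation}\label{eq:birkhoff}
S(t,z)R(z)^{-1}=P(t,z)\,\widetilde S(\tilde t,z),
\end{equation}
where $P$ and $P^{-1}$ are regular and $t\mapsto\tilde t$ is a formal change of coordinates.
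\end{thm}

Equation \eqref{eq:birkhoff} says that $R$ moves the tangent spaces $S^{-1}H[[z]]$ of Givental's Lagrangian cone. The action in genus $g$ is a sum over stable graphs of genus $g$, so the group also acts on extensions to genus two.

\section{Frobenius Germs of Local Type}

\begin{df}
A Frobenius germ has \emph{local type} if multiplication by each $v\in T$ is the sum of a scalar in $\OO$ and a nilpotent operator.
\end{df}

\subsection{The Adapted Frame in Dimension Three}\label{sec:frame}

Let $F$ have local type and dimension three. The only local Frobenius algebra of dimension three is $\C[X]/(X^3)$. Lift its generator to a nilpotent $\xi\in T$, and put $\eta=\xi^2$. Then $e,\xi,\eta$ is a basis of $T$, we have $\xi^3=0$, and $(e,\eta)$ is invertible. After rescaling $\xi$ and adding a multiple of $\eta$ to it, we may assume that
\[
(e,\eta)=(\xi,\xi)=1,\qquad (e,\xi)=(\xi,\eta)=(\eta,\eta)=0.
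\]
This determines $\xi$ up to sign. The remaining pairing $\nu=(e,e)$ is a constant, and
\begin{equation}\label{eq:copairing}
\phi^\alpha\otimes\phi_\alpha=e\otimes\eta+\eta\otimes e+\xi\otimes\xi-\nu\,\eta\otimes\eta,\qquad \phi^\alpha\phi_\alpha=3\eta.
\end{equation}
In the dual coframe $\omega_0,\omega_1,\omega_2$, the cubic form $v\mapsto\co{v,v,v}_0$ is
\begin{equation}\label{eq:cubic}
\nu\omega_0^3+3\omega_0^2\omega_2+3\omega_0\omega_1^2.
\end{equation}

\begin{lm}\label{lm:frame}
The frame is parallel along $e$ and along $\eta$, and there is a function $p\in\OO$ such that
\[
\nabla_\xi\xi=-p(e-\nu\eta),\qquad \nabla_\xi\eta=p\xi,\qquad \co{v,v,v,v}_0=3p\,\omega_1(v)^4.
\]
If we define
\[
q:=\xi(p),
\]
then $e(p)=0$, $\eta(p)=-p^2$ and $\eta(q)=-3pq$.
\end{lm}

\begin{proof}
Since $\nabla e=0$ and the Gram matrix is constant, there is a one-form $\theta$ with $\nabla\eta=\theta\,\xi$ and $\nabla\xi=-\theta\,(e-\nu\eta)$. The components $a_i=\omega_i(v)$ of a constant vector $v$ therefore satisfy
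\[
da_0=a_1\theta,\qquad da_1=-a_2\theta,\qquad da_2=-\nu a_1\theta.
\]
Differentiating \eqref{eq:cubic} gives $d\co{v,v,v}_0=3a_1^3\theta$. The tensor $\nabla^4F$ is symmetric, so $\theta=p\,\omega_1$ for some $p$. This proves the first sentence.

It follows that $[e,\xi]=0$ and $[\eta,\xi]=-p\xi$. The curvature of $\nabla$ in the directions $(e,\xi)$ and $(\eta,\xi)$ sends $\eta$ to $e(p)\xi$ and $(\eta(p)+p^2)\xi$, respectively, and both must vanish. Finally, $\eta(q)=\xi(\eta(p))-p\,\xi(p)=-3pq$.
\end{proof}

\subsection{Examples from the Hopf Equation}

\begin{prop}\label{prop:hopf}
Let $u(t_1,t_2)$ satisfy $\partial_2u+u\,\partial_1u=0$. There is a germ $f(t_1,t_2)$ with third derivatives
\begin{equation}\label{eq:hopf}
f_{111}=3u,\qquad f_{112}=-\tfrac32u^2,\qquad f_{122}=u^3,\qquad f_{222}=-\tfrac34u^4,
\end{equation}
and $F=\frac12t_0^2t_2+\frac12t_0t_1^2+f$ is a Frobenius germ of local type, with $\nu=0$ and
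\[
\xi=\partial_1-u\partial_0,\qquad \eta=\partial_2+u\partial_1-\tfrac12u^2\partial_0,\qquad p=\partial_1u,\qquad q=\partial_1^2u.
\]
\end{prop}

\begin{proof}
Each of the three compatibility conditions for \eqref{eq:hopf} is a multiple of $\partial_2u+u\,\partial_1u$. The coframe dual to $\partial_0,\xi,\eta$ is
\[
\omega_0=dt_0+u\,dt_1-\tfrac12u^2dt_2,\qquad \omega_1=dt_1-u\,dt_2,\qquad \omega_2=dt_2.
\]
On expanding, we find that $2\omega_0\omega_2+\omega_1^2$ is the metric $2\,dt_0\,dt_2+dt_1^2$, and that $3\omega_0^2\omega_2+3\omega_0\omega_1^2$ is the cubic form of $F$. Hence the product in this frame is that of $\C[X]/(X^3)$, which is associative. Since $\nabla\eta=du\;\xi$, the formulas for $p$ and $q$ follow.
\end{proof}

\subsection{Reduction to Local Type}

The next lemma rests on the usual formal block diagonalization of a connection. It is used in \cite{Gi1} for blocks of rank one, and a general version appears in \cite{HYZZ}. We include the proof to keep track of the pairing.

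\begin{lm}\label{lm:split}
Let $F$ be the germ of a Frobenius manifold at a general point, and let $H=\bigoplus H_i$ be the decomposition of the tangent algebra into local factors. The Givental orbit of $F$ contains a sum $\sum F_i$, where $F_i$ is a germ of local type on $H_i$.
\end{lm}

\begin{proof}
The idempotents of $H$ lift, giving $T=\bigoplus T_i$. Since the point is general, every multiplication operator is scalar plus nilpotent on each $T_i$.

For $v\in H$ put $D_v=z\partial_v-C_v$. These operators commute. Fix $w\in H$ with different eigenvalues on the different $H_i$. Then $\operatorname{ad}C_w$ is invertible on matrices which are off-diagonal for $\bigoplus T_i$, so successive gauge transformations of the form $1+z^kA$ make $D_w$ block diagonal. We obtain complementary regular projectors $\Pi_i(t,z)$ which commute with $D_w$ and reduce modulo $z$ to the projections onto the $T_i$.

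Any regular matrix which commutes with $D_w$ commutes with the $\Pi_i$. Indeed, the lowest coefficient in $z$ of its off-diagonal part commutes with $C_w$, and so vanishes. We apply this twice. The matrix $Q=[D_v,\Pi_i]$ commutes with $\Pi_i$ and satisfies $Q=Q\Pi_i+\Pi_iQ$, whence $Q=0$. The projector $\Pi_i^\dagger$ commutes with $\Pi_i$ and agrees with it modulo $z$, whence $\Pi_i^\dagger=\Pi_i$.

Let $\pi_i=\Pi_i(0,0)$, and set $A=\sum\Pi_i\pi_i$ and $U=A(A^\dagger A)^{-1/2}$. Then $U$ is regular and unitary, $U(0,0)=1$, and $\Pi_iU=U\pi_i$. Since $\Pi_i$ commutes with all the $D_v$, the matrix $U(t,z)^{-1}S(t,z)U(0,z)$ is block diagonal for $\bigoplus H_i$, and so are its Birkhoff factors.

Take $R=U(0,z)^{-1}$ in \eqref{eq:birkhoff}. Then $\widetilde S$ is block diagonal, and hence so are the multiplication operators of $R.F$. This means that $R.F=\sum F_i$. Differentiating \eqref{eq:birkhoff} gives $C=P(t,0)\,\widetilde C\,P(t,0)^{-1}$, and $P(t,0)$ carries $H_i\otimes\OO$ to $T_i$. Thus each $F_i$ has local type.
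\end{proof}

\subsection{Reduction to a Cubic Potential}

\begin{prop}\label{prop:cubic}
Let $F$ be a germ of local type and dimension $n\le3$. If $n=3$, assume that $q=0$. Then the Givental orbit of $F$ contains a cubic potential.
\end{prop}

\begin{proof}
For $n=1$ the potential is already cubic. For $n=2,3$ we use a frame $f_0,\dots,f_{n-1}$ of $T$ with $(f_i,f_j)=\delta_{i+j,n-1}$, in which the multiplication operators are the polynomials in the shift $N\colon f_i\mapsto f_{i+1}$. Let $\mathcal A$ be the ring of matrices whose $(i,j)$ entry lies in $z^{j-i}\C[[t,z]]$. We first show that, after a regular unitary change of frame, the system $z\nabla s=Cs$ reads
\begin{equation}\label{eq:shear}
ds=(z^{-1}\omega_0+\Gamma)s,
\end{equation}
where $\omega_0$ is a scalar one-form and $\Gamma$ has coefficients in $\mathcal A$.

For $n=2$, let $f_1$ span the nilradical and let $f_0$ be the isotropic vector with $(f_0,f_1)=1$. The matrix of $\nabla$ is skew-adjoint, hence diagonal, and \eqref{eq:shear} holds.

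For $n=3$, take $f_0=e-\frac\nu2\eta$, $f_1=\xi$ and $f_2=\eta$. Define operators by their values on $(f_0,f_1,f_2)$:
\[
K=(0,-f_0,f_1),\qquad K'=(-f_1,f_2,0),\qquad L=(0,0,f_0).
\]
By Lemma~\ref{lm:frame}, the matrix of the system is
\[
z^{-1}(\omega_0+\omega_1N+\omega_2N^2)-p\,\omega_1\bigl(K+\tfrac\nu2K'\bigr).
\]
Change the frame by the unitary matrix $1+zpL$. (The constant version of this matrix underlies the inversion symmetry of WDVV \cite{DSS}.) We have $[N,L]=K$, $LN^2L=L$ and $KL=LK=LNL=LK'L=0$, as well as $dp=q\,\omega_1-p^2\omega_2$. So the new matrix is
\[
z^{-1}(\omega_0+\omega_1N+\omega_2N^2)+p\,\omega_2[N^2,L]-\tfrac\nu2p\,\omega_1\bigl(K'+zp[K',L]\bigr)-zq\,\omega_1L.
\]
Here $[N^2,L]$ is diagonal, and $[K',L]$ has entries only in the positions $(0,1)$ and $(1,2)$. Since $q=0$, we obtain \eqref{eq:shear}.

The trace of a flat connection matrix is closed, and the trace of $\Gamma$ is regular. Hence $\omega_0=du_0$ with $u_0(0)=0$. The solution of \eqref{eq:shear} which equals $1$ at $t=0$ is $e^{u_0/z}Y$, with $Y\in\mathcal A$ unitary.

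Now we remove the poles of $Y$. The entry $Y_{n-1,n-1}$ is invertible in $\C[[t,z]]$. Multiplying $Y$ on the right by $e^{-u_1N/z}$, for a suitable $u_1\in\OO$ vanishing at $0$, therefore makes $Y_{n-1,n-2}$ regular. For $n=2$ this makes $Y$ regular. For $n=3$, a further factor $e^{-u_2N^2/z}$ removes the coefficient of $z^{-1}$ in $Y_{20}$. The new matrix is still a unitary element of $\mathcal A$, so
\[
\sum_{k=0}^2Y_{ik}(z)\,Y_{2,2-k}(-z)=0\qquad(i=1,2).
\]
The equation for $i=2$ shows that $Y_{20}$ has no term in $z^{-2}$. The equation for $i=1$ then shows that $Y_{10}$ is regular. No other entry can have a pole.

Let $\Psi(t,z)\colon\C^n\to H$ be the frame used in \eqref{eq:shear}, and put $R=\Psi(0,0)\Psi(0,z)^{-1}$. We have found a factorization \eqref{eq:birkhoff} with
\[
\widetilde S=\exp\Bigl(z^{-1}\,\Psi(0,0)\sum_iu_iN^i\,\Psi(0,0)^{-1}\Bigr).
\]
Thus all multiplication operators of $R.F$ are multiplication operators of the fixed algebra $T|_{t=0}$. Such an operator is determined by its value on $e$, so the product of $R.F$ is constant.
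\end{proof}

\section{Properties of the Correlators in Genus Zero and One}

In this section we extract what we need from Getzler's equation. We begin by showing that a summand of a Frobenius germ can be treated on its own.

\begin{lm}\label{lm:product}
Let $G$ solve \eqref{eq:getzler} for a Frobenius germ $F$.
\begin{enumerate}
\item We have $\co{e,v_1,\dots,v_n}_1=0$ for all $n\ge1$.
\item Suppose that $F=F'+F''$ is a sum of germs on $H'$ and $H''$. Then $G=G'+G''$ splits in the same way. For $v$ tangent to $H'$, each term of \eqref{eq:getzler} and each $B_i$ equals the corresponding expression for $F'$ and $G'$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $v=e+\varepsilon w$ in \eqref{eq:getzler}. Only the first two terms contribute to the coefficient of $\varepsilon$, which is $(12-16)\co{e,w}_1$. So $\co{e,w}_1=0$, and differentiating gives (1).

Next put $v=v'+v''$. The part of \eqref{eq:getzler} which is linear in $v'$ and cubic in $v''$ is $-4\co{(v'')^3,v'}_1$. Cubes span a commutative $\C$-algebra with unit, so all mixed second derivatives of $G$ vanish. Consequently every correlator of genus zero or one with insertions from both summands is zero, and (2) follows.
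\end{proof}

From now on, in this section, $F$ has local type and dimension three. We write
\[
f_{i,j}=\co{\xi^{\otimes i},\eta^{\otimes j}}_0,\qquad g_{ij}=\co{\xi^{\otimes i},\eta^{\otimes j}}_1,\qquad c=\co{e-\nu\eta}_1,
\]
where $\xi^{\otimes i}$ stands for $i$ separate insertions of $\xi$. Lemma~\ref{lm:frame} and the Leibniz rule give
\begin{equation}\label{eq:leibniz}
\begin{aligned}
g_{i,j+1}&=\eta(g_{ij}),\\
g_{i+1,j}&=\xi(g_{ij})-jp\,g_{i+1,j-1}+ip\,\co{e-\nu\eta,\xi^{\otimes(i-1)},\eta^{\otimes j}}_1,
\end{aligned}
\end{equation}
and the same rules hold in genus zero.

\begin{lm}\label{lm:genuszero}
If $i+j\ge4$ and $i\le3$, then $f_{i,j}=0$. Moreover,
\[
f_{4,0}=3p,\quad f_{4,1}=-3p^2,\quad f_{4,2}=6p^3,\quad f_{5,0}=3q,\quad f_{5,1}=-9pq.
\]
\end{lm}

\begin{proof}
Lemma~\ref{lm:frame} gives the values with $i+j=4$, and the second rule in \eqref{eq:leibniz} gives $f_{5,0}=\xi(3p)$. The others are obtained by applying $\eta$.
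\end{proof}

\begin{prop}\label{prop:genusone}
A function $G$ solves \eqref{eq:getzler} if and only if $e(G)$ is constant and
\begin{equation}\label{eq:beta}
g_{01}=\tfrac38p+b,\qquad\text{where}\quad\eta(b)=-2pb.
\end{equation}
For such a function,
\begin{equation}\label{eq:g0j}
g_{02}=-\tfrac38p^2-2pb,\qquad g_{03}=\tfrac34p^3+6p^2b,\qquad g_{04}=-\tfrac94p^4-24p^3b,
\end{equation}
and, with $h=\xi(g_{01})$,
\begin{equation}\label{eq:g1j}
\begin{aligned}
g_{11}&=h-p\,g_{10},\\
g_{12}&=-4ph+2p^2g_{10}-2qb,\\
g_{13}&=18p^2h-6p^3g_{10}+18pqb.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lm:product} we may assume that $e(G)$ is constant. The left side of \eqref{eq:getzler} is then unchanged when $v$ is replaced by $v+ae$. Indeed, the first two terms change by opposite amounts, $\pm(12a^2\co{v,v}_1+12a\co{v^2,v}_1)$. The next two change by $\mp2a\co{v,v,v,\phi^\alpha}_0\co{\phi_\alpha}_1$, and the rest do not change.

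So it suffices to take $v=x\xi+y\eta$, for which $v^2=x^2\eta$ and $v^3=0$. By \eqref{eq:copairing} and Lemma~\ref{lm:genuszero}, the left side of \eqref{eq:getzler} is
\[
x^4\bigl(3g_{02}+6p\,g_{01}+\tfrac32p^2-\tfrac38p^2-\tfrac94p^2\bigr).
\]
Thus the equation is $\eta(g_{01})+2p\,g_{01}=\frac38p^2$. Since $\eta(p)=-p^2$, this is \eqref{eq:beta}.

Applying $\eta$ repeatedly gives \eqref{eq:g0j}. It follows that $\xi(g_{02})=-2ph-2qb$ and $\xi(g_{03})=6p^2h+12pqb$. Now \eqref{eq:g1j} follows from the rule $g_{1j}=\xi(g_{0j})-jp\,g_{1,j-1}$.
\end{proof}

\section{Proofs of the Main Theorems}

Both theorems depend on the fact that an extension to genus two forces $q$ to vanish. We postpone that computation to Lemma~\ref{lm:obstruction} and deduce the theorems first.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $s=2t_1/(1+\sqrt{1+4t_1t_2})$ is holomorphic on $M$ and satisfies $t_1=s+t_2s^2$. Hence $s$ is annihilated by $\partial_2+s^2\partial_1$, and $u=s^2$ solves the Hopf equation. The generating series of the Catalan numbers gives
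\[
u=\sum_{n\ge0}(-1)^n\frac{2\,(2n+1)!}{n!\,(n+2)!}\,t_1^{n+2}t_2^n.
\]
Give $t_0,t_1,t_2$ the weights $3,1,-1$. Then $u$ has weight $2$, so the solution $f$ of \eqref{eq:hopf} may be taken of weight $5$. Such a series contains only the monomials $t_1^{n+5}t_2^n$, and it is therefore determined by $f_{111}=3u$. It is the series in \eqref{eq:example}. By Proposition~\ref{prop:hopf}, $M$ is a Frobenius manifold, and all its germs have local type.

The field $E=t_0\partial_0+\frac13t_1\partial_1-\frac13t_2\partial_2$ satisfies $E(F)=(3-\frac43)F$. The function $f$ and its first and second derivatives all have non-zero weight. Euler's identity therefore expresses $f$ as a polynomial in $t_1,t_2,u$, so $F$ is algebraic. Next,
\[
p=\frac{2s}{1+2t_2s},\qquad G:=\tfrac3{16}\log(1+4t_1t_2)=\tfrac38\log(1+2t_2s).
\]
Since $\eta(s)=0$ and $\eta(t_2)=1$, we have $\eta(G)=\frac38p$. So $G$ solves Getzler's equation by Proposition~\ref{prop:genusone}, and (1) is proved.

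The function $q=\partial_1^2u$ equals $2$ at the origin. As $M$ is connected, the Taylor series of $q$ is non-zero at every point. Statement (2) now follows from Lemma~\ref{lm:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A cubic potential is the genus-zero potential of the topological field theory
\[
\Omega_{g,n}(v_1,\dots,v_n)=\bigl(v_1\cdots v_n,(\phi^\alpha\phi_\alpha)^g\bigr)\in H^0(\MM_{g,n}).
\]
So (3) implies (2) by Theorem~\ref{thm:givental}, and clearly (2) implies (1).

All three conditions are invariant under the Givental group. By Lemma~\ref{lm:split} we may assume that $F=\sum F_i$, with each $F_i$ of local type and dimension at most three. If $q=0$ for every three-dimensional summand, Proposition~\ref{prop:cubic} provides elements $R_i$ such that $R_i.F_i$ is cubic. The factorization \eqref{eq:birkhoff} can be done block by block, so $(\bigoplus R_i).F$ is cubic and (3) holds. If (1) holds, then $q=0$ for every three-dimensional summand by Lemma~\ref{lm:obstruction}. This proves the equivalence and the last two assertions.
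\end{proof}

\begin{lm}\label{lm:obstruction}
Let $F'$ be a germ of local type and dimension three, and let $F''$ be any Frobenius germ, possibly of dimension zero. If $F'+F''$ extends to genus two, then the function $q$ of $F'$ is identically zero.
\end{lm}

\begin{proof}
Substitute $v=x\xi+y\eta$ in \eqref{eq:BP}, with constants $x$ and $y$. We have $v^3=0$ and $\co{v,v,v,\phi^\alpha}_0\phi_\alpha=3px^3\xi$. Also $\co{\eta,\tau_1\eta}_2=\co{\tau_1\eta,\eta}_2$ by symmetry. So the left side is
\[
x^3\bigl(-6p\co{\tau_1\xi}_2+3\co{\xi,\tau_1\eta}_2-3\co{\tau_1\xi,\eta}_2\bigr).
\]
Therefore the coefficients of $x^2y$ and of $xy^2$ in $\sum B_i$ vanish.

By Lemma~\ref{lm:product} we may compute the $B_i$ on the summand $F'$. We use \eqref{eq:copairing} and its consequences
\[
\co{\phi_\alpha}_1\phi^\alpha=g_{01}e+g_{10}\xi+c\eta,\qquad
v\phi^\alpha\otimes\phi_\alpha=x(\xi\otimes\eta+\eta\otimes\xi)+y\,\eta\otimes\eta.
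\]
By Lemma~\ref{lm:genuszero}, a genus-zero factor of $B_i$ vanishes unless it has at least four insertions $\xi$ and no insertion $e$. A genus-one factor with two or more insertions vanishes if one of them is $e$. The resulting coefficients are listed in Table~\ref{tab:terms}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\[
\begin{array}{c|c|c}
 & \text{coefficient of }x^2y & \text{coefficient of }xy^2\\ \hline
B_1 & -\frac95p^2g_{10}^2 & 0\\
B_2 & 0 & 0\\
B_3 & -\frac{18}5p\,g_{10}g_{11} & 0\\
B_4 & \frac{12}5(3g_{01}g_{21}+2g_{10}g_{12}) & \frac{12}5(3g_{01}g_{12}+g_{10}g_{03})\\
B_5 & -\frac{18}5(2g_{20}g_{02}+3g_{11}^2) & -\frac{72}5g_{11}g_{02}\\
B_6 & \frac95(g_{11}^2-\nu g_{02}^2) & 0\\
B_7 & -\frac65(g_{10}g_{12}+c\,g_{03}) & 0\\
B_8 & -\frac9{40}pq\,g_{10}+\frac3{20}p^3c & \frac3{20}p^3g_{10}\\
B_9 & -\frac9{40}(q\,g_{11}-2p^2g_{20}+\nu p^2g_{02}) & \frac9{20}p^2g_{11}\\
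B_{10} & \frac9{20}p\,g_{21} & \frac9{40}p\,g_{12}\\
B_{11} & -\frac3{40}g_{22} & -\frac3{40}g_{13}\\
B_{12} & -\frac9{10}p^2g_{20} & 0\\
B_{13} & -\frac9{10}p\,g_{21} & 0\\
B_{14} & \frac12g_{22} & \frac25g_{13}\\
B_{15} & 0 & 0\\
B_{16} & -\frac1{20}(g_{22}-\nu g_{04}) & 0
\end{array}
\]
\caption{The right side of \eqref{eq:BP} for $v=x\xi+y\eta$.}\label{tab:terms}
\end{table}

We start with the coefficient of $xy^2$. Adding the last column gives
\[
0=\tfrac{13}{40}g_{13}+\bigl(\tfrac{36}5g_{01}+\tfrac9{40}p\bigr)g_{12}+\bigl(\tfrac9{20}p^2-\tfrac{72}5g_{02}\bigr)g_{11}+\bigl(\tfrac{12}5g_{03}+\tfrac3{20}p^3\bigr)g_{10}.
\]
By \eqref{eq:beta} and \eqref{eq:g0j}, this reads
\[
0=\tfrac{13}{40}\bigl(g_{13}+9p\,g_{12}+18p^2g_{11}+6p^3g_{10}\bigr)+\tfrac{36}5\,b\,\bigl(g_{12}+4p\,g_{11}+2p^2g_{10}\bigr).
\]
According to \eqref{eq:g1j}, the first bracket is zero and the second is $-2qb$. Hence
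\[
qb^2=0.
\]

Suppose that $q\ne0$. Since $\OO$ is a domain, $b=0$. Put $r=\xi(q)$. Proposition~\ref{prop:genusone} now gives
\begin{gather*}
g_{01}=\tfrac38p,\qquad g_{02}=-\tfrac38p^2,\qquad g_{03}=\tfrac34p^3,\qquad g_{04}=-\tfrac94p^4,\\
g_{11}=\tfrac38q-p\,g_{10},\qquad g_{12}=-\tfrac32pq+2p^2g_{10}.
\end{gather*}
From \eqref{eq:leibniz} we get $\xi(g_{10})=g_{20}-pc$, and then
\begin{align*}
g_{21}&=\xi(g_{11})-p\,g_{20}-\nu p\,g_{02}\\
&=\tfrac38r-q\,g_{10}-2p\,g_{20}+p^2c+\tfrac38\nu p^3,\\
g_{22}&=\xi(g_{12})-2p\,g_{21}-\nu p\,g_{03}\\
&=-\tfrac32q^2-\tfrac94pr+6pq\,g_{10}+6p^2g_{20}-4p^3c-\tfrac32\nu p^4.
\end{align*}

We turn to the coefficient of $x^2y$, and add the middle column of the table in four groups. The terms containing $g_{22}$, $g_{21}$, $g_{20}$ or $c$ give
\begin{multline*}
\tfrac38g_{22}+\bigl(\tfrac{36}5g_{01}-\tfrac9{20}p\bigr)g_{21}-\bigl(\tfrac{36}5g_{02}+\tfrac9{20}p^2\bigr)g_{20}+\bigl(\tfrac3{20}p^3-\tfrac65g_{03}\bigr)c\\
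=\tfrac38g_{22}+\tfrac94p\,g_{21}+\tfrac94p^2g_{20}-\tfrac34p^3c=-\tfrac9{16}q^2+\tfrac9{32}\nu p^4.
\end{multline*}
The terms quadratic in $g_{10},g_{11},g_{12}$ give
\[
\tfrac{18}5g_{10}g_{12}-9g_{11}^2-\tfrac{18}5p\,g_{10}g_{11}-\tfrac95p^2g_{10}^2=-\tfrac{81}{64}q^2.
\]
The terms with an explicit factor $q$ give
\[
-\tfrac9{40}q\,(g_{11}+p\,g_{10})=-\tfrac{27}{320}q^2.
\]
The terms with an explicit factor $\nu$ give
\[
\nu\bigl(\tfrac1{20}g_{04}-\tfrac95g_{02}^2-\tfrac9{40}p^2g_{02}\bigr)=-\tfrac9{32}\nu p^4.
\]
Altogether,
\[
0=-\Bigl(\frac9{16}+\frac{81}{64}+\frac{27}{320}\Bigr)q^2=-\frac{153}{80}\,q^2,
\]
which contradicts $q\ne0$.
\end{proof}

\begin{rem}
The coefficient of $y^3$ in $\sum B_i$, which we did not use, provides a check on the constants. It equals $\frac3{40}g_{04}+\frac{12}5g_{01}g_{03}-\frac{18}5g_{02}^2$, and it vanishes identically by \eqref{eq:beta} and \eqref{eq:g0j}.
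\end{rem}

\begin{rem}\label{rem:limit}
For $F=\frac12t_0^2t_2+\frac12t_0t_1^2+f(t_1,t_2)$, the WDVV equations reduce to $f_{222}=f_{112}^2-f_{111}f_{122}$. This has a unique formal solution with prescribed $f$, $f_2$ and $f_{22}$ along $t_2=0$. Start from the data of \eqref{eq:example} and add $\varepsilon t_1$ to $f_{22}$. The Taylor coefficients of the solution are polynomials in $\varepsilon$, and its algebra at the origin is $\C[X]/(X^3-\varepsilon)$. For $\varepsilon\ne0$ the germ is semisimple and extends to all genera, while for $\varepsilon=0$ it does not extend to genus two. Thus the obstruction of Theorem~\ref{thm:main} cannot be expressed by adding polynomial equations to WDVV.
\end{rem}

\end{document}
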